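# The discrete Hölder–Brascamp–Lieb inequality by subtracting codimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Christ, Demmel, Knight, Scanlon and Yelick proved that $|E|\le\prod_j|\phi_j(E)|^{s_j}$ holds for all nonempty finite $E\subseteq\mathbb Z^d$ exactly when the homomorphisms $\phi_j$ satisfy a rank condition on subgroups. We deduce this, together with its versions for functions and for vector spaces, from a lemma on submodular functions whose proof takes a few lines. The argument is a single induction on rank with the exponents held fixed. It uses no critical subspaces, quotient data, polytopes or interpolation.

## 1. Introduction

### The theorem

To treat abelian groups and vector spaces together, we work with modules over an integral domain $R$. The main cases are $R=\mathbb Z$ and $R$ a field.

The rank $\operatorname{rk}U$ is the size of a maximal linearly independent subset of $U$. Equivalently, it is the dimension after extending scalars to the fraction field. A torsion-free module of rank $0$ is zero, and the usual dimension formulas hold:
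$$
\operatorname{rk}(U\cap W)+\operatorname{rk}(U+W)=\operatorname{rk}U+\operatorname{rk}W,\qquad
\operatorname{rk}\phi(U)=\operatorname{rk}U-\operatorname{rk}(U\cap\ker\phi). \tag{1}
$$

All random variables take finitely many values, and $H$ denotes Shannon entropy. For $f\ge0$, put $\|f\|_{1/s}=(\sum_y f(y)^{1/s})^s$ if $s>0$, and $\|f\|_{1/s}=\sup f$ if $s=0$.

**Theorem 1.** *Let $V$ be a torsion-free $R$-module of finite rank. For $1\le j\le m$, let $\phi_j:V\to V_j$ be a linear map to an arbitrary $R$-module, and let $s_j\ge0$. The following are equivalent.*

- **(R)** $\operatorname{rk}W\le\sum_j s_j\operatorname{rk}\phi_j(W)$ *for all submodules $W\subseteq V$.*
- **(H)** $H(X)\le\sum_j s_jH(\phi_jX)$ *for all random variables $X$ in $V$.*
- **(F)** $\sum_{x\in V}\prod_j f_j(\phi_jx)\le\prod_j\|f_j\|_{1/s_j}$ *for all $f_j:V_j\to[0,\infty)$ with $\|f_j\|_{1/s_j}<\infty$.*
- **(S)** $|E|\le\prod_j|\phi_j(E)|^{s_j}$ *for all nonempty finite $E\subseteq V$.*

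The equivalence of (R) and (S) for $V=\mathbb Z^d$ is the main theorem of Christ, Demmel, Knight, Scanlon and Yelick [8, Theorem 3.2]. Theorem 1 also contains their two generalizations, to finitely generated abelian targets and to arbitrary fields [8, Theorems 3.6 and 3.10].

### Previous proofs

For coordinate projections, the theorem goes back to Loomis and Whitney [15] and to Shearer's lemma [10]. In that case the entropy inequality is known to extend to submodular set functions; see Madiman and Tetali [16].

For general homomorphisms, Bennett, Carbery, Christ and Tao [1, Theorem 2.4] proved (F) up to a constant. The constant $1$ was obtained in [8, 9]. That proof reduces to the extreme points of the polytope of admissible exponents by multilinear Riesz–Thorin interpolation. It shows that an extreme point either lies in $\{0,1\}^m$ or has a nonzero proper *critical* subspace $W$, meaning one with equality in (R). It then factors the problem through $W$ and $V/W$.

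The simplest previous proof I know is due to Brakensiek, Chen, Dhar and Zhang [3, Section 6]. They prove (R) ⇒ (H), stated over finite fields, by a double induction on $\dim V$ and $m$:

1. Lower the exponents until some nonzero subspace is critical.
2. If that subspace is $V$, perturb the exponents to obtain a proper critical subspace $W$.
3. Apply the induction hypothesis to both $W$ and $V/W$.
4. Combine the two inequalities by the entropy chain rule.

For finite abelian groups there is also a doubling argument, which shows that an optimizer can be taken uniform on a subgroup. See Lau and Nair [14] and Sun [17, Lemma 5]. Gressman [13] gives a factorization approach to the Euclidean inequality, which is not treated here.

### What is new

The contribution is Lemma 2 and its proof, which replace all four steps above. We strengthen (H) to a statement about every nonnegative submodular function of a submodule that vanishes at $V$. This permits an operation that is unavailable for entropies: subtracting a multiple of the codimension. One subtraction reduces the problem to a single submodule of smaller rank. The exponents never change, and no rank condition has to be checked on a quotient.

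We also prove the converse (S) ⇒ (R) over every integral domain. In [8, 9] it is proved for $\mathbb Z$, $\mathbb Q$ and finite fields.

The other ingredients are known:

- Choosing a subspace of extremal slope is the idea behind Harder–Narasimhan filtrations; see [4, Section 1.3] for submodular functions.
- Submodularity of entropy modulo a subspace is a case of Shannon's inequality; see, for example, [12, Section 8.4].
- The passage from (H) to (F) is the duality of Carlen and Cordero-Erausquin [6].
- The converse over $\mathbb Z$ is the argument of [1, 8]. For other rings we use sets of polynomial values, a device familiar from interference alignment [5, 17].

Section 2 is the whole proof. It assumes only (1) and the concavity of the logarithm. Section 3 records further consequences.

## 2. Proof of Theorem 1

Write $K_j=\ker\phi_j$. A real function $h$ on the submodules of $V$ is *submodular* if
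$$
h(U\cap W)+h(U+W)\le h(U)+h(W)\qquad\text{for all }U,W.
$$
It is *modular* if equality always holds.

### 2.1 The lemma

**Lemma 2.** *Assume* (R). *Let $h\ge0$ be a submodular function on the submodules of $V$ that takes finitely many values and has $h(V)=0$. Then*
$$
h(0)\le\sum_j s_j\,h(K_j).
$$

*Proof.* Induct on $\operatorname{rk}V$. If the rank is $0$, then $V=0$ and both sides vanish.

Otherwise let $\rho(U)=\operatorname{rk}V-\operatorname{rk}U$, which is modular by (1). Let $c$ be the least value of $h(U)/\rho(U)$ over all $U$ with $\rho(U)>0$, and let $W$ attain it. Then
$$
g=h-c\rho
$$
is nonnegative and submodular, takes finitely many values, and has $g(W)=0$. Hence
$$
g(W\cap K_j)\le g(W)+g(K_j)-g(W+K_j)\le g(K_j). \tag{2}
$$
The module $W$ has smaller rank than $V$. The maps $\phi_j|_W$ satisfy (R) and have kernels $W\cap K_j$. So the induction hypothesis, applied to $g$ on the submodules of $W$, gives
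$$
g(0)\le\sum_j s_j\,g(W\cap K_j)\le\sum_j s_j\,g(K_j).
$$
Condition (R) for $V$ itself says that $\rho(0)\le\sum_j s_j\,\rho(K_j)$. Add $c$ times this inequality to the previous one. ∎

### 2.2 (R) implies (H)

Let $Y$ have law $p$, and let $q\ge0$ be summable and positive on the support of $p$. Concavity of the logarithm gives Gibbs' inequality:
$$
H(Y)+\mathbb E\log q(Y)=\mathbb E\log\frac{q(Y)}{p(Y)}\le\log\sum_y q(y). \tag{3}
$$

Given $X$, let
$$
h(U)=H(X+U)
$$
be the entropy of the random coset $X+U$. Then $h\ge0$, $h(V)=0$, $h(0)=H(X)$ and $h(K_j)=H(\phi_jX)$. The function $h$ takes finitely many values, because the support of $X$ has finitely many partitions. So (H) follows from Lemma 2 once we know that $h$ is submodular.

We include the standard verification. Write $P(A)=\Pr(X\in A)$. Apply (3) to $Y=X+(U\cap W)$, with
$$
q(C)=\frac{P(C+U)\,P(C+W)}{P(C+U+W)}
$$
for cosets $C$ of $U\cap W$ with $P(C)>0$, and $q(C)=0$ otherwise. The left side of (3) equals
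$$
h(U\cap W)+h(U+W)-h(U)-h(W).
$$
A coset $C$ is determined by the pair $(C+U,\,C+W)$, since it is their intersection. Hence the sum of $q(C)$ over those $C$ inside a fixed coset $D$ of $U+W$ with $P(D)>0$ is at most $P(D)^2/P(D)=P(D)$. Thus $\sum_C q(C)\le1$, and the right side of (3) is at most $0$.

### 2.3 (H) implies (F), and (F) implies (S)

Put $F(x)=\prod_j f_j(\phi_jx)$. It suffices to bound $Z=\sum_{x\in E}F(x)$ for each nonempty finite set $E$ on which $F>0$. Let $X$ have law $F/Z$ on $E$. Then
$$
\log Z=H(X)+\mathbb E\log F(X)
\le\sum_j\Big(s_jH(\phi_jX)+\mathbb E\log f_j(\phi_jX)\Big)
\le\sum_j\log\|f_j\|_{1/s_j}.
$$
The first inequality is (H). The second holds term by term: it is immediate when $s_j=0$, and it is (3) with $q=f_j^{1/s_j}$ when $s_j>0$. This proves (F).

Taking $f_j$ to be the indicator function of $\phi_j(E)$ gives (S).

### 2.4 (S) implies (R)

Fix a submodule $W$ of rank $r\ge1$. Put $r_j=\operatorname{rk}\phi_j(W)$ and $\sigma=\sum_j s_jr_j$. We must show that $r\le\sigma$.

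Choose linearly independent $e_1,\dots,e_r\in W$ and, for each $j$, linearly independent $b_{j1},\dots,b_{jr_j}\in\phi_j(W)$. Each $\phi_j(e_i)$ has a multiple, by a nonzero scalar, in the span of the $b_{jl}$. After multiplying the $e_i$ by the product of these scalars, we may assume
$$
\phi_j(e_i)=\sum_l a_{ijl}\,b_{jl},\qquad a_{ijl}\in R.
$$
Let $S,S'\subseteq R$ be nonempty finite sets with $\sum_i a_{ijl}x_i\in S'$ for all $j,l$ and all $x_1,\dots,x_r\in S$. The set $E=Se_1+\dots+Se_r$ has $|E|=|S|^r$ and $|\phi_j(E)|\le|S'|^{r_j}$. So (S) gives
$$
|S|^r\le|S'|^\sigma. \tag{4}
$$

If $R=\mathbb Z$, take $S=\{1,\dots,N\}$ and $S'=\{-CN,\dots,CN\}$, where $C=\sum|a_{ijl}|$. Letting $N\to\infty$ gives $r\le\sigma$.

For general $R$, list the coefficients $a_{ijl}$ as $a_1,\dots,a_k$. Let $S_n$ be the set of values at $(a_1,\dots,a_k)$ of integer polynomials with degree at most $n$ and coefficients in $[-r^n,r^n]$. Then $0,1\in S_0$, and (4) applies to each pair $(S_n,S_{n+1})$. Iterating (4) and then counting polynomials gives
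$$
r^n\log2\le\sigma^n\log|S_n|\le\sigma^n(n+1)^k\log(2r^n+1).
$$
Take $n$th roots and let $n\to\infty$ to get $r\le\sigma$. This completes the proof of Theorem 1. ∎

## 3. Consequences

Nothing in this section is needed for Theorem 1.

### 3.1 The communication lower bound

For completeness, we recall how [8, Theorem 4.1] follows from (S). The counting argument is the one in [8].

Iterations $x\in\mathcal Z\subseteq\mathbb Z^d$ are executed one after another. Iteration $x$ accesses the array entries $A_j(\phi_jx)$ in a fast memory of $M$ words, where each $A_j$ is injective. Every stay of an array entry in fast memory begins with a read or ends with a write. Assume (R), and put $\tau=\sum_j s_j$.

Cut an execution with $Q$ reads and writes into at most $Q/M+1$ segments, each with at most $M$ reads and writes. An entry used in a segment is present at its start, is present at its end, or is read or written during it. So at most $3M$ entries are used.

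By (S), at most $(3M)^\tau$ iterations lie wholly inside a segment. At most one iteration straddles each cut. Therefore
$$
Q\ge\frac{M|\mathcal Z|}{(3M)^\tau+1}-M.
$$
This is $\Omega(|\mathcal Z|/M^{\tau-1})$ when $|\mathcal Z|/M^\tau$ is large.

### 3.2 The lattice generated by the kernels suffices

Let $\mathcal L$ be the smallest family of submodules that contains $0,V,K_1,\dots,K_m$ and is closed under sums and intersections.

**Corollary 3.** *If the inequality in* (R) *holds for all $W\in\mathcal L$, then* (R) *holds.*

*Proof.* In the proof of Lemma 2, minimize only over $U\in\mathcal L$, and recurse on the members of $\mathcal L$ contained in $W$. Every submodule that occurs then lies in $\mathcal L$. This proves (H), which implies (R) by Theorem 1. ∎

This discrete analogue of a theorem of Valdimarsson [18] was announced in [8, 9].

### 3.3 A box theorem

The choices made in Lemma 2 depend only on $h$, and not on the maps or the exponents. We record the resulting flag. For use in Section 3.4, we allow another modular function in place of the rank.

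**Proposition 4.** *Let $h,\ell\ge0$ be functions on the submodules of a module $V$, possibly with torsion, each taking finitely many values. Suppose that $h$ is submodular with $h(V)=0$, and that $\ell$ is modular and nondecreasing with $\ell(0)=0$.*

*Then there are submodules $V=W_0\supsetneq\dots\supsetneq W_k$ with $\ell(W_k)=0$, and numbers $c_i\ge0$, such that every submodule $K$ satisfies*
$$
h(K)\ge\sum_{i<k}c_i\big(\ell(W_i)-\ell(W_i\cap K)\big)+h(W_k\cap K)-h(W_k). \tag{5}
$$
*Equality holds for $K\in\{0,W_0,\dots,W_k\}$.*

*Proof.* Start with $h_0=h$ and $W_0=V$. While $\ell(W_i)>0$, put $\rho_i(U)=\ell(W_i)-\ell(U)$ for $U\subseteq W_i$. Let $c_i$ be the minimum of $h_i/\rho_i$ where $\rho_i>0$, let $W_{i+1}$ attain it, and set $h_{i+1}=h_i-c_i\rho_i$. The process stops because $\ell(W_i)$ strictly decreases.

Each $h_{i+1}$ is nonnegative and submodular, and vanishes at $W_i$ and $W_{i+1}$. As in (2),
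$$
h_i(W_i\cap K)\ge c_i\,\rho_i(W_i\cap K)+h_{i+1}(W_{i+1}\cap K),
$$
with equality if $K\subseteq W_{i+1}$ or $K\supseteq W_i$. Sum these inequalities over $i<k$.

It remains to identify the last term. On the submodules of $W_k$ we have $\ell=0$, so $h_k-h$ is constant there. Since $h_k(W_k)=0$, that constant is $-h(W_k)$. ∎

The next statement is an analogue of the Bollobás–Thomason box theorem [2] for all linear maps at once. Related flags were obtained by Demmel and Rusciano [11] through linear programming duality and uncrossing.

**Corollary 5.** *Let $V$ be torsion-free of rank $d$, and let $E\subseteq V$ be finite and nonempty. There are linearly independent $e_1,\dots,e_d\in V$ and real numbers $N_1\ge\dots\ge N_d\ge1$ with $\prod_tN_t=|E|$ such that*
$$
|\phi(E)|\ge\prod_{t\in I}N_t
$$
*for every linear map $\phi$ on $V$ and every $I$ for which $(\phi e_t)_{t\in I}$ is linearly independent.*

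*Proof.* Let $X$ be uniform on $E$. Apply Proposition 4 with $h(U)=H(X+U)$ and $\ell=\operatorname{rk}$. Then $W_k=0$. Taking $K=0$ and $K=\ker\phi$ gives
$$
\log|E|=\sum_i c_i\operatorname{rk}W_i,\qquad
\log|\phi(E)|\ge H(\phi X)\ge\sum_i c_i\operatorname{rk}\phi(W_i).
$$
Choose the $e_t$ so that the first $\operatorname{rk}W_i$ of them lie in $W_i$, for each $i$. Put $\log N_t=\sum_{i:\,\operatorname{rk}W_i\ge t}c_i$. The claim follows from $\operatorname{rk}\phi(W_i)\ge|\{t\in I:t\le\operatorname{rk}W_i\}|$. ∎

### 3.4 Groups with torsion

The same argument recovers the optimal constant for all abelian groups, which was determined by Christ [7].

**Corollary 6 (Christ).** *Let $\phi_j:G\to G_j$ be homomorphisms of abelian groups, and suppose that the inequality in* (R) *holds for all finitely generated subgroups. Suppose also that*
$$
A=\sup_T\ |T|\prod_j|\phi_j(T)|^{-s_j}<\infty,
$$
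*where $T$ ranges over the finite subgroups of $G$. Then* (F) *and* (S) *hold with their right sides multiplied by $A$, and with no smaller constant.*

*Proof.* Taking $E=T$ shows that no smaller constant works. Taking $T=0$ shows that $A\ge1$.

Let $h(U)=H(X+U)$. By the computation in Section 2.3, it suffices to prove
$$
\Delta:=h(0)-\sum_j s_jh(K_j)\le\log A.
$$
We may replace $G$ by the subgroup generated by the values of $X$.

Apply Proposition 4 with $\ell=\operatorname{rk}$. The last subgroup $T=W_k$ is finitely generated of rank $0$, hence finite. For $U\subseteq T$, put $g(U)=h(U)-h(T)$. This is nonnegative because $X+T$ is a function of $X+U$. By (5) and (R),
$$
\Delta\le g(0)-\sum_j s_j\,g(T\cap K_j).
$$
If $T=0$, the right side vanishes and we are done.

Otherwise apply Proposition 4 to $g$ on $T$, with the modular function $\ell(U)=\log|U|$. We obtain $T=T_0\supsetneq\dots\supsetneq T_n=0$ and weights $b_i\ge0$ with
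$$
\Delta\le\sum_{i<n}b_i\Big(\log|T_i|-\sum_j s_j\log|\phi_j(T_i)|\Big)\le\Big(\sum_i b_i\Big)\log A.
$$
The equality cases $K=0$ and $K=T_{n-1}$ of (5) give
$$
\Big(\sum_i b_i\Big)\log|T_{n-1}|=H(X)-H(X+T_{n-1})\le\log|T_{n-1}|.
$$
The last step holds because $X$ takes at most $|T_{n-1}|$ values in each coset. Thus $\sum_i b_i\le1$, and $\Delta\le\log A$. ∎

For finitely generated $G$, the constant $A$ is at most the order of the torsion subgroup. So Corollary 6 includes the bound in [8, Theorem 3.12].

## References

1. J. Bennett, A. Carbery, M. Christ and T. Tao, *Finite bounds for Hölder–Brascamp–Lieb multilinear inequalities*, Math. Res. Lett. 17 (2010), 647–666.
2. B. Bollobás and A. Thomason, *Projections of bodies and hereditary properties of hypergraphs*, Bull. London Math. Soc. 27 (1995).
3. J. Brakensiek, Y. Chen, M. Dhar and Z. Zhang, *Combinatorial bounds for list recovery via discrete Brascamp–Lieb inequalities*, STOC 2026; arXiv:2510.13775.
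4. E. Breuillard and N. de Saxcé, *A subspace theorem for manifolds*, arXiv:2101.04055.
5. V. Cadambe and S. Jafar, *Interference alignment and degrees of freedom of the K-user interference channel*, IEEE Trans. Inform. Theory 54 (2008).
6. E. Carlen and D. Cordero-Erausquin, *Subadditivity of the entropy and its relation to Brascamp–Lieb type inequalities*, Geom. Funct. Anal. 19 (2009); arXiv:0710.0870.
7. M. Christ, *The optimal constants in Hölder–Brascamp–Lieb inequalities for discrete Abelian groups*, arXiv:1307.8442.
8. M. Christ, J. Demmel, N. Knight, T. Scanlon and K. Yelick, *Communication lower bounds and optimal algorithms for programs that reference arrays, Part 1*, arXiv:1308.0068.
9. M. Christ, J. Demmel, N. Knight, T. Scanlon and K. Yelick, *On Hölder–Brascamp–Lieb inequalities for torsion-free discrete Abelian groups*, arXiv:1510.04190.
10. F. Chung, R. Graham, P. Frankl and J. Shearer, *Some intersection theorems for ordered sets and graphs*, J. Combin. Theory Ser. A 43 (1986).
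11. J. Demmel and A. Rusciano, *Parallelepipeds obtaining HBL lower bounds*, arXiv:1611.05944.
12. K. Ford, B. Green and D. Koukoulopoulos, *Equal sums in random sets and the concentration of divisors*, arXiv:1908.00378.
13. P. Gressman, *Finiteness of the Hölder–Brascamp–Lieb constant revisited*, arXiv:2503.15656.
14. C. W. Lau and C. Nair, *An extension of the unified Brascamp–Lieb and the entropy power inequality to finite Abelian groups*, manuscript, The Chinese University of Hong Kong.
15. L. Loomis and H. Whitney, *An inequality related to the isoperimetric inequality*, Bull. Amer. Math. Soc. 55 (1949).
16. M. Madiman and P. Tetali, *Information inequalities for joint distributions, with interpretations and applications*, arXiv:0901.0044.
17. H. Sun, *Capacity of generic symmetric distributed linear computation: the geometry of relations*, arXiv:2611.09636.
18. S. I. Valdimarsson, *The Brascamp–Lieb polyhedron*, Canad. J. Math. 62 (2010).
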